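\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb,amsmath,mathtools}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{definition}{Definition}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\e}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\vp}{\varphi}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\osc}{osc}

\title[From self-gravitating bosons to pressureless Euler--Poisson]{Mean-field and semiclassical limit of self-gravitating bosons to the pressureless Euler--Poisson equations}
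\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\allowdisplaybreaks

\begin{abstract}
We derive the gravitational pressureless Euler--Poisson equations from the Schr\"odinger dynamics of $N$ bosons with the exact Newtonian attraction, on the whole lifespan of a smooth periodic solution without vacuum. The limit holds as $\hbar\to0$ if $N\hbar^3\to\infty$ in three dimensions, and if $\log(1/\hbar)=o((\log N)^2)$ in two dimensions. Earlier estimates for attractive forces required $\hbar\gtrsim1/\log N$. We also treat cold classical particles in two dimensions, with a softening length that may be smaller than every power of $1/N$. For attractive forces the modulated energy is not coercive. We restore coercivity with a Wasserstein distance, which is in turn controlled by the modulated kinetic energy.
\end{abstract}

\maketitle

\section{Introduction}

We study $N\ge2$ bosons on the unit torus $\T^d$, $d\in\{2,3\}$, which attract each other by Newton's law. Their wave function $\psi_N=\psi_N(t,x_1,\dots,x_N)$ solves
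\begin{equation}\label{nbody}
i\hbar\pa_t\psi_N=-\frac{\hbar^2}2\sum_{j=1}^N\Delta_{x_j}\psi_N-\frac1N\sum_{j<l}G(x_j-x_l)\psi_N .
\end{equation}
Here $\hbar\in(0,1]$ is the rescaled Planck constant, and $G$ is the Green function: $-\Delta G=\delta_0-1$ and $\int G=0$.

If all particles occupy one state $\vp$, then \eqref{nbody} formally reduces, as $N\to\infty$, to the Hartree equation
\begin{equation}\label{hartree}
i\hbar\pa_t\vp=-\frac{\hbar^2}2\Delta\vp-(G\star|\vp|^2)\vp .
\end{equation}
Inserting $\vp=\sqrt\rho\,e^{iS/\hbar}$ and letting $\hbar\to0$, one finds for $\rho$ and $u=\nabla S$ the pressureless Euler--Poisson equations
\begin{equation}\label{ep}
\pa_t\rho+\nabla\cdot(\rho u)=0,\qquad \pa_tu+u\cdot\nabla u=\nabla G\star\rho .
\end{equation}
They describe self-gravitating dust in a periodic box. This chain of approximations underlies the description of cold dark matter as a Bose condensate \cite{HOTW}. The classical counterpart of \eqref{nbody}, with softening length $\e$, is
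\begin{equation}\label{newton}
\dot x_j=v_j,\qquad \dot v_j=\frac1N\sum_{l=1}^N\nabla G_\e(x_j-x_l),\qquad G_\e=e^{\e^2\Delta}G .
\end{equation}

For smooth potentials, the joint limit $N\to\infty$, $\hbar\to0$ was established in \cite{GMP03,GMP16}. For the \emph{repulsive} Coulomb potential, Duerinckx and Serfaty \cite[Appendix]{Ser} derived the pressureless Euler--Poisson equations from classical particles by a modulated energy argument, a method that goes back to Brenier \cite{Bre}. Golse and Paul \cite{GP} then did the same for quantum particles, with no relation between $N$ and $\hbar$. See \cite{BP,CSZ,Ros21} for extensions and \cite{Ros26} for a survey. These arguments rely on the repulsive sign. The modulated energy is the sum of a kinetic part and a renormalized $\dot H^{-1}$ norm, and under attraction the second part enters with a minus sign.

Much less is known for gravity. At fixed $\hbar$, the passage from \eqref{nbody} to \eqref{hartree} holds for both signs \cite{KP,RS}. For the states considered here, the error estimate of \cite{KP} has the form $e^{Ct/\hbar}/N$. Together with the WKB analysis of \eqref{hartree} \cite{AC,Gre}, it yields \eqref{ep} only for $\hbar\gtrsim1/\log N$. The results of Chong, Lafleche and Saffirio \cite{CLS} for fermions, and the recent derivation of the planar Vlasov--Poisson equation by Duerinckx and Jabin \cite{DJ}, allow attraction. However, they concern regular phase-space densities, whereas \eqref{ep} corresponds to the singular density $\rho(x)\delta_{u(x)}(v)$. The classical result of Lazarovici and Pickl \cite{LP} needs a softening length larger than the interparticle distance. To our knowledge, \eqref{ep} has not been derived from \eqref{nbody} when $\hbar$ is any negative power of $N$.

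Our starting point is an idea of Choi \cite[Proposition 3.1]{Choi}, inspired by Figalli and Kang \cite{FK}. To treat the large friction limit of pressureless fluids, he bounds an interaction term without sign by a Wasserstein distance, and bounds that distance by the time integral of the relative kinetic energy. Recall that
\[
d_2^2(\mu,\mu')=\inf_\pi\int|x-y|^2\,d\pi(x,y),
\]
where $\pi$ runs over the couplings of the probability measures $\mu$ and $\mu'$. We apply this idea to the density $|\psi_N|^2$ on $\T^{dN}$.

Two difficulties arise. First, Loeper's inequality \cite{Loe} bounds the Newtonian energy by $d_2^2$ only for bounded densities, and attracting particles may concentrate. In two dimensions we show that concentration costs just one logarithm. In three dimensions we prove that the kinetic energy controls all scales below $\ell\simeq\hbar^{1/2}$, provided the density averaged at scale $\ell$ is bounded. Second, a wave function cannot be stopped at the time when this proviso fails. We therefore switch off the fluctuating part of the interaction on the bad configurations. We then compare the two evolutions in norm, by estimating the flux into the bad set. Comparison with a truncated dynamics was used for focusing Bose gases by Nam and Napi\'orkowski \cite{NN}, who truncate the number of excitations. Our averaging over translated cubes follows Conlon, Lieb and Yau \cite{CLY}. The gain of a square root on a logarithm in second order dynamics appears in \cite{LP}.

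We fix some notation. Frequencies $\xi$ belong to $2\pi\mathbb Z^d$, and $\la\xi\ra=(1+|\xi|^2)^{1/2}$. We write $\la w,h\ra$ for the pairing of a measure with a function, and $1$ for Lebesgue measure. A kernel and its integral operator have the same name, and $\|\cdot\|$ is the $L^2$ norm. For $w$ of mean zero and $\ell>0$, set
\[
\|w\|_{*,\ell}^2=\sum_{\xi\ne0}\frac{|\hat w(\xi)|^2}{|\xi|^2(1+\ell^2|\xi|^2)} .
\]
Constants $C$ may depend on $T$ and on the solution of \eqref{ep}, but never on $N$, $\hbar$, $\ell$ or $\e$.

Section \ref{sec_res} states the results. Section \ref{sec_was} combines the modulated energy with the Wasserstein distance. Sections \ref{sec_3d} and \ref{sec_2d} treat dimensions three and two. The bounds that we need for \eqref{hartree} are proved in Appendix \ref{app}.

\section{Main results}\label{sec_res}

\begin{definition}
A \emph{smooth solution} of \eqref{ep} is a solution $(\rho,u)\in C^\infty([0,T]\times\T^d)$ with $\rho\ge0$ and $\int\rho=1$. It is a \emph{WKB solution} if moreover $\rho>0$ and $u(0)=\nabla S_0$ for some $S_0\in C^\infty(\T^d)$.
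\end{definition}

Fix a WKB solution, put $\rho_0=\rho(0)$, and let $\vp$ solve \eqref{hartree} with $\vp(0)=\sqrt{\rho_0}\,e^{iS_0/\hbar}$. Set $\rho^\hbar=|\vp|^2$ and $u^\hbar=\hbar\operatorname{Im}(\nabla\vp/\vp)$. By Appendix \ref{app}, there is $\hbar_0\in(0,1]$ such that, for $\hbar\le\hbar_0$, $\vp$ does not vanish and
\begin{equation}\label{wkb}
\sup_{0\le t\le T}\big(\|\rho^\hbar-\rho\|_{C^{10}}+\|u^\hbar-u\|_{C^{10}}\big)\le C\hbar,\qquad \rho^\hbar\ge1/C .
\end{equation}

Let $\psi_N$ solve \eqref{nbody} with symmetric initial data $\psi_N(0)\in H^1(\T^{dN})$ of unit $L^2$ norm. Let $\gamma_N$ be its one-particle density matrix, of trace one, and let $\rho_N$ be the density of $\gamma_N$. We measure the initial error by
\[
\cE_0=\frac{\hbar^2}N\sum_{j=1}^N\Big\|\nabla_{x_j}\psi_N(0)-\frac{\nabla\vp}{\vp}(0,x_j)\psi_N(0)\Big\|^2+\frac1Nd_2^2\big(|\psi_N(0)|^2,\rho_0^{\otimes N}\big).
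\]
Note that $\cE_0=0$ for the condensate $\psi_N(0)=\vp(0)^{\otimes N}$. For $b\in C^1(\T^d)$ and a Schwartz function $c$ on $\R^d$, put
\[
e_{b,c}(t)=\Big|\Tr\big(b(x)c(-i\hbar\nabla)\gamma_N(t)\big)-\int b\,c(u)\rho\,dx\Big| .
\]
The convergence $e_{b,c}\to0$ for all $b,c$ means that the semiclassical measure of $\gamma_N$ is $\rho(x)\delta_{u(x)}(v)$. Constants in bounds for $e_{b,c}$ also depend on $b$ and $c$.

\begin{theorem}\label{thm3}
Let $d=3$, let $(\rho,u)$ be a WKB solution on $[0,T]$, and let $\hbar\le\hbar_0$. Set
\[
\beta=\frac1{N\hbar^3}+\frac{\cE_0}{\hbar^{5/2}} .
\]
Then, for all $t\in[0,T]$,
\[
\Tr\big|\gamma_N(t)-|\vp(t)\ra\la\vp(t)|\big|\le C\sqrt\beta
\qquad\text{and}\qquad
\|\rho_N(t)-\rho(t)\|_{L^1}+e_{b,c}(t)\le C(\sqrt\beta+\hbar).
\]
In particular, for condensed initial data, \eqref{ep} is the limit of \eqref{nbody} whenever $\hbar\to0$ and $N\hbar^3\to\infty$.
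\end{theorem}

In two dimensions the range of $\hbar$ is much wider.

\begin{theorem}\label{thm2}
Let $d=2$, let $(\rho,u)$ be a WKB solution on $[0,T]$, and let $\hbar\le\hbar_0$. Then, for all $t\in[0,T]$,
\[
\Tr\big(|{-i\hbar\nabla}-u|^2\gamma_N\big)+d_2^2(\rho_N,\rho)+e_{b,c}^2\le Ce^{C\sqrt{\log(N/\hbar)}}\Big(\cE_0+\frac1N\Big)+C\hbar^2 .
\]
In particular, for condensed initial data and $\log(1/\hbar)=o((\log N)^2)$, the left side is at most $N^{-1+o(1)}+C\hbar^2$.
\end{theorem}

Our last result concerns classical particles. It allows vorticity and vacuum.

\begin{theorem}\label{thmc}
Let $d=2$, $0<\e\le1/2$, and let $(\rho,u)$ be a smooth solution on $[0,T]$. For any solution of \eqref{newton}, set
\[
\cE^{\rm cl}(t)=\frac1N\sum_{j=1}^N|v_j-u(t,x_j)|^2+d_2^2\Big(\frac1N\sum_{j=1}^N\delta_{x_j},\rho(t)\Big).
\]
Then $\cE^{\rm cl}(t)\le Ce^{C\sqrt{\log(1/\e)}}\big(\cE^{\rm cl}(0)+\e^4\big)$ for all $t\in[0,T]$.
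\end{theorem}

\begin{remark}
If the initial positions are independent with law $\rho_0$ and $v_j(0)=u(0,x_j(0))$, then $\E\,\cE^{\rm cl}(0)\le CN^{-1/2}$ by \cite{FG}. Theorem \ref{thmc} then gives convergence for every $\e\to0$ with $\log(1/\e)=o((\log N)^2)$. This includes $\e=N^{-a}$ for all $a>0$.
\end{remark}

\begin{remark}
Theorems \ref{thm3} and \ref{thm2} involve no cut-off, no smallness of the data and no restriction to short times. We do not claim that the condition $N\hbar^3\to\infty$ is necessary. In the proof it says that the fluctuation energy $(N\ell)^{-1}$ is smaller than the cost $\ell^5$ of overfilling a single cube of side $\ell\simeq\hbar^{1/2}$. Smaller values of $\hbar$ in three dimensions, and classical point masses without softening, are not covered.
\end{remark}

\section{Wasserstein distance and modulated energy}\label{sec_was}

We first rewrite \eqref{nbody} in coordinates that follow the mean flow. By Moser's theorem \cite{Mos}, there is a smooth diffeomorphism $\Phi_0$ of $\T^d$ that pushes Lebesgue measure to $\rho_0$. Define $\Phi_t$ by $\pa_t\Phi_t=u^\hbar(t,\Phi_t)$. Since $\pa_t\rho^\hbar+\nabla\cdot(\rho^\hbar u^\hbar)=0$, the map $\Phi_t$ pushes Lebesgue measure to $\rho^\hbar(t)$. Set
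\[
A=(\nabla\Phi_t)^{-1}(\nabla\Phi_t)^{-T},\qquad k_t(y,y')=G(\Phi_t(y)-\Phi_t(y')),\qquad \cL_t=\sum_{j=1}^N\nabla_j\cdot\big(A(t,y_j)\nabla_j\big),
\]
where $\nabla_j=\nabla_{y_j}$. By \eqref{wkb}, the maps $\Phi_t$, $\Phi_t^{-1}$, $A$ and $\pa_tA$ are bounded in $C^8$, and $A\ge1/C$.

For $Y=(y_1,\dots,y_N)$ and a symmetric kernel $k$, write
\[
\mu=\frac1N\sum_j\delta_{y_j},\qquad \nu=\mu-1,\qquad
\cF[k]=\frac1{N^2}\sum_{j\ne l}k(y_j,y_l)-\frac2N\sum_j\int k(y_j,y')\,dy'+\iint k .
\]
For $g\in H^1(\T^{dN})$, put $\E_g[F]=\int F|g|^2\,dY$ and $I(g)=\frac1N\sum_j\|\nabla_jg\|^2$.

\begin{lemma}\label{lem_lag}
There is a real function $\alpha(t)$ with $\alpha(0)=0$ such that
\[
f(t,Y)=e^{i\alpha(t)}\,\frac{\psi_N(t,\Phi_t(y_1),\dots,\Phi_t(y_N))}{\prod_j\vp(t,\Phi_t(y_j))}
\]
has unit $L^2$ norm and solves, with $\chi\equiv1$,
\begin{equation}\label{eq_f}
i\hbar\pa_tf=-\frac{\hbar^2}2\cL_tf-\frac N2\chi^2\cF[k_t]f .
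\end{equation}
\end{lemma}

\begin{proof}
Let $F=\psi_N/\vp^{\otimes N}$. We use \eqref{nbody}, \eqref{hartree} and $\nabla\vp/\vp=\nabla\rho^\hbar/(2\rho^\hbar)+iu^\hbar/\hbar$ to get
\[
i\hbar\Big(\pa_t+\sum_ju^\hbar(x_j)\cdot\nabla_{x_j}\Big)F=-\frac{\hbar^2}2\sum_j\frac{\nabla_{x_j}\cdot(\rho^\hbar(x_j)\nabla_{x_j}F)}{\rho^\hbar(x_j)}+UF,
\]
where $U=\sum_jG\star\rho^\hbar(x_j)-\frac1N\sum_{j<l}G(x_j-x_l)$. The substitution $x_j=\Phi_t(y_j)$ turns $\rho^\hbar dx$ into $dy$, the material derivative into $\pa_t$, and the second order operator into $\cL_t$. It turns $U$ into $-\frac N2\cF[k_t]+\frac N2\iint k_t$. The last term depends only on $t$ and is removed by $\alpha$.
\end{proof}

We shall use only the following properties of the interaction.

\begin{definition}
A real symmetric kernel $k$ is \emph{admissible} if
\begin{equation}\label{K1}
\|kw\|_{H^1}\le C\|w\|_{H^{-1}},\qquad \|kw\|\le C\|w\|_{H^{-2}},
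\end{equation}
and if, when $d=3$, it also satisfies
\begin{equation}\label{K2}
|\nabla^m_{y,y'}k(y,y')|\le C|y-y'|^{-1-m},\qquad m=0,1,2,3 .
\end{equation}
\end{definition}

\begin{lemma}\label{lem_ker}
The kernels $k_t$ and $\pa_tk_t$ are admissible, uniformly in $t$ and $\hbar$. Moreover, for $0<\e\le1$, $v\in C^{10}$ and any measure $w$ of mean zero,
\begin{equation}\label{comm}
\Big|\iint(v(x)-v(x'))\cdot\nabla G_\e(x-x')\,dw\,dw\Big|\le C\|v\|_{C^{10}}\|w\|_{*,\e}^2 .
\end{equation}
\end{lemma}

\begin{proof}
Let $0\le\e\le1$, $m=\widehat{\nabla G_\e}$ and $\lambda(\xi)=\la\xi\ra^{-1}\la\e\xi\ra^{-1}$. The operator with kernel $(v(x)-v(x'))\cdot\nabla G_\e(x-x')$ has Fourier matrix $\hat v(\xi-\xi')\cdot(m(\xi')-m(\xi))$. We have
\[
|m(\xi)-m(\xi')|\le C\la\xi-\xi'\ra^4\lambda(\xi)\lambda(\xi').
\]
For $|\xi-\xi'|\le|\xi'|/2$, this follows from $|\nabla m|\le C\lambda^2$. Otherwise it follows from $|m|\le1$, $\lambda\ge\la\cdot\ra^{-2}$ and $\la\xi\ra+\la\xi'\ra\le C\la\xi-\xi'\ra$. Young's inequality now gives \eqref{comm}. For $\e=0$, since $\lambda(\xi)\le C\la\xi-\xi'\ra\lambda(\xi')$, it also shows that this operator satisfies \eqref{K1}.

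The kernels $k_t$ and $\pa_tk_t$ are obtained from $G(x-x')$ and $(u^\hbar(x)-u^\hbar(x'))\cdot\nabla G(x-x')$ by composition with $\Phi_t$. This composition is bounded on $L^2$, $H^1$ and $H^2$, so it preserves \eqref{K1}. Finally, \eqref{K2} follows from $|\nabla^mG(z)|\le C|z|^{-1-m}$.
\end{proof}

Let $\chi=\chi(Y)$ be smooth and independent of time, with $0\le\chi\le1$. For fixed $N$ and $\hbar$, the right side of \eqref{eq_f} defines closed semibounded forms $q_t$ with the common domain $H^1$. They are $C^2$ in $t$ in the norm of bounded forms on $H^1$. By Kisy\'nski's theorem \cite{Kis}, such a family generates a unitary propagator that is strongly continuous on $H^1$, and data in the operator domain give solutions in $C^1_tL^2$. For these solutions $\frac d{dt}q_t(f)=(\pa_tq_t)(f)$, and the identity extends to $H^1$ data by density. Solutions in $C_tH^1\cap C^1_tH^{-1}$ are unique, because their $L^2$ norm is conserved.

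For a solution of \eqref{eq_f} with the initial data of Lemma \ref{lem_lag}, define
\[
K(t)=\frac{\hbar^2}N\sum_j\int A(t,y_j)\nabla_jf\cdot\nabla_j\bar f\,dY,\qquad D(t)=\frac1{\sqrt N}\,d_2(|f(t)|^2,1).
\]
Then $K\simeq\hbar^2I(f)$ and $K(0)+D(0)^2\le C\cE_0$. The main result of this section is the following.

\begin{proposition}\label{prop_stab}
Let $\Lambda\ge1$ and $\delta\ge0$. Suppose that, for $t\in[0,T]$ and $k\in\{k_t,\pa_tk_t\}$,
\begin{equation}\label{garding}
\big|\E_f[\chi^2\cF[k]]\big|\le\tfrac12K+\Lambda(D^2+\delta).
\end{equation}
Then $K(t)+D(t)^2\le Ce^{C\sqrt\Lambda}(\cE_0+\delta)$ on $[0,T]$.
\end{proposition}

\begin{proof}
{\bf Step A.} Here we bound the Wasserstein distance by the kinetic energy, as in \cite[Proposition 3.1]{Choi}. Equation \eqref{eq_f} gives
\[
\pa_t|f|^2+\sum_j\nabla_j\cdot J_j=0,\qquad J_j=\hbar A(t,y_j)\operatorname{Im}(\bar f\nabla_jf),\qquad \sum_j\int\frac{|J_j|^2}{|f|^2}\le CNK .
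\]
The metric speed in $d_2$ of a solution of the continuity equation is at most the $L^2$ norm of its velocity \cite[Theorem 8.3.1]{AGS}. Hence $D$ is Lipschitz and $|D'|\le C\sqrt K$.

{\bf Step B.} The modulated energy $\mathcal H=K-\E_f[\chi^2\cF[k_t]]$ equals $\frac2Nq_t(f)$. Therefore
\[
\mathcal H'\le CK+\big|\E_f[\chi^2\cF[\pa_tk_t]]\big|\le CK+\Lambda(D^2+\delta).
\]

{\bf Step C.} Let $\cE=\mathcal H+2\Lambda(D^2+\delta)$. By \eqref{garding},
\[
\tfrac12K+\Lambda(D^2+\delta)\le\cE\le\tfrac32K+3\Lambda(D^2+\delta).
\]
Steps A and B give $\cE'\le C\cE+C\Lambda D\sqrt K\le C\sqrt\Lambda\,\cE$. We conclude by Gr\"onwall's lemma, absorbing the factor $\Lambda$ in $\cE(0)$ into the exponential.
\end{proof}

The next lemma will convert our bounds into convergence of observables. Write $p=-i\hbar\nabla$.

\begin{lemma}\label{lem_obs}
Let $\gamma$ be a one-particle density matrix with density $\rho_\gamma$, and let $\kappa^2=\Tr(|p-u|^2\gamma)$. Then
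\[
\Big|\Tr\big(b(x)c(p)\gamma\big)-\int b\,c(u)\rho\,dx\Big|\le C\big(\kappa+\hbar+d_2(\rho_\gamma,\rho)\big).
\]
\end{lemma}

\begin{proof}
Let $h\in H^1$ be a unit vector and $s\in\R^d$. Differentiating $e^{-irs\cdot p}e^{irs\cdot u}h$ in $r\in[0,1]$ gives
\[
\|(e^{is\cdot u}-e^{is\cdot p})h\|\le|s|\,\|(p-u)h\|+C|s|^2\hbar .
\]
By Fourier inversion, $\|(c(u)-c(p))h\|\le C(\|(p-u)h\|+\hbar)$. We sum over the eigenvectors of $\gamma$, and then use that $b\,c(u)$ is Lipschitz.
\end{proof}

\section{Proof of Theorem \ref{thm3}: Three-dimensional case}\label{sec_3d}

Throughout this section $d=3$, $\ell\le1/10$ and $N\ell^3\ge1$. Write $\|\cdot\|_*=\|\cdot\|_{*,\ell}$ and $\eta=e^{\ell^2\Delta}$, and define
\[
\cQ(Y)=\|\eta\nu\|_{\dot H^{-1}}^2,\qquad \cP(Y)=\|\nu\|_*^2,\qquad \cG=\{Y:\cQ(Y)\le4\ell^5\}.
\]
The function $\cQ$ is smooth and positive, and $\cQ\le\cP$. Put $e_j=\delta_{y_j}-1$ and $\nu_j=\nu-e_j/N$. Then $\nu_j$ does not depend on $y_j$, and $\|e_j\|_*^2\le C/\ell$. For $z\in\T^3$, let $B_z=z+[0,\ell]^3$.

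We begin with a substitute for Loeper's inequality.

\begin{lemma}\label{lem_Q}
On $\cG$ we have
\begin{equation}\label{onG}
\sup_z\mu(B_z)\le C\ell^3,\qquad \sum_j|\nabla_j\cQ|^2\le\frac CN\cQ .
\end{equation}
Moreover, every $g$ of unit $L^2$ norm satisfies
\begin{equation}\label{QbyD}
\E_g\big[\min\{\cQ,4\ell^5\}\big]\le\frac CNd_2^2(|g|^2,1)+\frac C{N\ell}.
\end{equation}
\end{lemma}

\begin{proof}
The Cauchy--Schwarz inequality in Fourier variables gives $\|\eta^2\nu\|_{L^\infty}\le C\ell^{-5/2}\cQ^{1/2}$. On $\cG$ it follows that $\eta\mu\le C\eta^2\mu\le C$, which implies the first bound.

Next, $\nabla_j\cQ=\frac2N\nabla\phi(y_j)$, where $\phi=G\eta^2\nu$. By Jensen's inequality,
\[
\int|\nabla\phi|^2d\mu\le\int|\nabla G\eta\nu|^2\,\eta\mu\,dy\le C\cQ\quad\text{on }\cG .
\]
This is the second bound. It shows that $R=\min\{\cQ^{1/2},2\ell^{5/2}\}$ is Lipschitz on $\T^{3N}$ with constant $C/\sqrt N$. Using an optimal coupling, we obtain
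\[
\E_g[R^2]\le2\int\cQ\,dY+\frac CNd_2^2(|g|^2,1).
\]
Finally, $\int|\hat\nu(\xi)|^2dY=1/N$ for $\xi\ne0$, so $\int\cQ\,dY\le C/(N\ell)$.
\end{proof}

For a function $Z$ on $\T^3$, let $Z_{B_z}$ be its average over $B_z$, and set
\[
(\osc_zZ)^2=\ell^{-3}\int_{B_z}|Z-Z_{B_z}|^2dy,\qquad \tau=\ell^{-6}\,\mathbf 1_{B_0}\star\mathbf 1_{-B_0}.
\]
Since $\hat\tau$ is a product of squared sinc functions, $0\le\hat\tau\le1$ and $\hat\tau(\xi)\le C(1+\ell^2|\xi|^2)^{-1}$.

\begin{lemma}\label{lem_osc}
Let $k$ be admissible. For measures $w,w'$ of mean zero,
\begin{equation}\label{osc2}
\int(\osc_zkw)^2dz\le C\ell^2\|w\|_*^2,\qquad |\la\tau w',kw\ra|\le C\|w'\|_*\|w\|_* .
\end{equation}
If $Y\in\cG$, then for every $j$,
\begin{equation}\label{oscinf}
\sup_z\,\osc_z(k\nu_j)\le C\ell^2 .
\end{equation}
\end{lemma}

\begin{proof}
Split $w$ at the frequency $1/\ell$. By \eqref{K1}, $kw=Z^\flat+Z^\sharp$ with
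\[
\|Z^\flat\|_{H^1}+\ell^{-1}\|Z^\sharp\|\le C\|w\|_* .
\]
Poincar\'e's inequality gives the first bound in \eqref{osc2}. The second follows from $\|\tau w'\|_{H^{-1}}+\ell\|\tau w'\|\le C\|w'\|_*$.

Now let $Y\in\cG$. By \eqref{onG} and $N\ell^3\ge1$,
\begin{equation}\label{nuj}
\sup_z|\nu_j|(B_z)\le C\ell^3,\qquad \|\eta\nu_j\|_{\dot H^{-1}}\le\cQ^{1/2}+\frac C{N\sqrt\ell}\le C\ell^{5/2}.
\end{equation}
Fix $z$. Let $\vartheta$ be a smooth cut-off at scale $\ell$, equal to $1$ for $|y-z|\le3\ell$ and to $0$ for $|y-z|\ge4\ell$. By \eqref{K2} and Minkowski's inequality, $\|k(\vartheta\nu_j)\|_{L^2(B_z)}\le C\ell^{1/2}\ell^3$. Hence $\osc_zk(\vartheta\nu_j)\le C\ell^2$.

For $y\in B_z$, the gradient of $k((1-\vartheta)\nu_j)$ at $y$ equals $\la\nu_j,\omega\ra$, where $\omega(y')=(1-\vartheta(y'))\nabla_yk(y,y')$. By \eqref{K2}, $|\nabla^m\omega(y')|\le C(\ell+|y'-z|)^{-2-m}$ for $m\le2$. Thus
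\[
\|\nabla\omega\|\le C\ell^{-3/2},\qquad |\omega-\eta\omega|=\Big|\int_0^{\ell^2}e^{s\Delta}\Delta\omega\,ds\Big|\le\frac{C\ell^2}{(\ell+|y'-z|)^4}.
\]
Together with \eqref{nuj}, this gives
\[
|\la\nu_j,\omega\ra|\le|\la\eta\nu_j,\omega\ra|+\int|\omega-\eta\omega|\,d|\nu_j|\le C\ell .
\]
So $k((1-\vartheta)\nu_j)$ also oscillates by at most $C\ell^2$ on $B_z$.
\end{proof}

The following proposition is the central estimate. It shows that, on $\cG$, the kinetic energy controls the interaction below the scale $\ell$.

\begin{proposition}\label{prop_coer}
Let $k$ be admissible. If $g\in H^1(\T^{3N})$ vanishes outside $\cG$ and $\|g\|\le1$, then
\[
\E_g[\cP]+\big|\E_g[\cF[k]]\big|\le C\Big(\E_g[\cQ]+\ell^4I(g)+\frac1{N\ell}\Big).
\]
\end{proposition}

\begin{proof}
{\bf Step A.} Let $Z_j=k\nu_j$. Since $k1$ is bounded, expanding the definition gives $\cF[k]=\frac1N\sum_j\la e_j,Z_j\ra+O(1/N)$. Moreover,
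\[
\la e_j,Z_j\ra=\la\tau e_j,k\nu\ra-\tfrac1N\la\tau e_j,ke_j\ra+(Z_j-\tau Z_j)(y_j).
\]
By \eqref{osc2}, $|\la\tau e_j,ke_j\ra|\le C/\ell$. Therefore
\begin{equation}\label{split}
\cF[k]=\la\tau\nu,k\nu\ra+\mathcal R+O\Big(\frac1{N\ell}\Big),\qquad \mathcal R=\frac1N\sum_j(Z_j-\tau Z_j)(y_j).
\end{equation}

{\bf Step B.} We estimate $\E_g[\mathcal R]$. For $Z\in L^2(\T^3)$ and $h\in H^1(\T^3)$,
\[
\int(Z-\tau Z)|h|^2dy=\ell^{-3}\int\!\!\int_{B_z}(Z-Z_{B_z})|h|^2\,dy\,dz .
\]
On a cube $B=B_z$, write $h=h_B+h'$. The constant $|h_B|^2$ does not contribute to the inner integral. We have $|h_B|\le\ell^{-3/2}\|h\|_{L^2(B)}$, and the Poincar\'e--Sobolev inequalities give
\[
\|h'\|_{L^2(B)}\le C\ell\|\nabla h\|_{L^2(B)},\qquad \|h'\|_{L^4(B)}^2\le C\ell^{1/2}\|\nabla h\|_{L^2(B)}^2 .
\]
Hence
\begin{equation}\label{cube}
\Big|\int_B(Z-Z_B)|h|^2\Big|\le C\osc_zZ\,\Big(\ell\|h\|_{L^2(B)}\|\nabla h\|_{L^2(B)}+\ell^2\|\nabla h\|_{L^2(B)}^2\Big).
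\end{equation}
We apply this with $Z=Z_j$, taking for $h$ the function $g$ of $y_j$ with the other variables fixed. If $h\not\equiv0$, then $Y\in\cG$ for some value of $y_j$, so \eqref{oscinf} holds for $Z_j$. We use \eqref{oscinf} for the last term of \eqref{cube}, and the Cauchy--Schwarz inequality for the other one. This yields
\[
|\E_g[\mathcal R]|\le C\ell\,I(g)^{1/2}\,\E_g[\Theta]^{1/2}+C\ell^4I(g),\qquad
\Theta=\frac1{N\ell^3}\sum_j\int(\osc_zZ_j)^2\,\mathbf 1_{B_z}(y_j)\,dz .
\]
Since $Z_j=k\nu-ke_j/N$, the bounds \eqref{onG} and \eqref{osc2} give, on $\cG$,
\[
\Theta\le\frac2{\ell^3}\int(\osc_zk\nu)^2\mu(B_z)\,dz+\frac2{N^2\ell^3}\max_j\int(\osc_zke_j)^2dz\le C\ell^2\Big(\cP+\frac1{N\ell}\Big).
\]
In the last step we used $N\ell^3\ge1$. By \eqref{split} and Young's inequality,
\begin{equation}\label{key}
\big|\E_g\big[\cF[k]-\la\tau\nu,k\nu\ra\big]\big|\le\frac14\E_g[\cP]+C\ell^4I(g)+\frac C{N\ell}.
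\end{equation}

{\bf Step C.} Let $k^*$ be the convolution kernel with symbol $|\xi|^{-2}(1+\ell^2|\xi|^2)^{-1}$ for $\xi\ne0$, and $0$ at $\xi=0$. It equals $G+\ell^2$ minus the periodization of $e^{-|z|/\ell}/(4\pi|z|)$. Thus it is admissible, uniformly in $\ell$. We have $\cF[k^*]=\cP+O(1/(N\ell))$. Since $\hat\tau\le1/2$ when $\ell|\xi|$ is large, we also have $\la\tau\nu,k^*\nu\ra\le\frac12\cP+C\cQ$. Hence \eqref{key} for $k^*$ gives the claimed bound for $\E_g[\cP]$. The bound for $\E_g[\cF[k]]$ then follows from \eqref{key} and $|\la\tau\nu,k\nu\ra|\le C\cP$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
Let $\ell=(\theta\hbar)^{1/2}$, where $\theta\le1/100$ will be fixed below. The assertions are trivial if $\beta$ is bounded below by a constant. We may therefore assume that $N\ell^6\ge1$. Put $\delta_*=\cE_0+(N\ell)^{-1}$.

Choose a smooth function $\zeta:[0,\infty)\to[0,1]$ with $\zeta=1$ on $[0,1]$ and $\zeta=0$ on $[2,\infty)$. Define
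\[
\chi_0=\zeta(\cQ/\ell^5),\qquad \chi_1=\zeta(\cQ/(2\ell^5)).
\]
Both functions are supported in $\cG$, and $\chi_1=1$ on the support of $\chi_0$. By \eqref{onG},
\begin{equation}\label{gradchi}
\sum_j\big(|\nabla_j\chi_0|^2+|\nabla_j\chi_1|^2\big)\le\frac C{N\ell^5}.
\end{equation}
Let $f$ be as in Lemma \ref{lem_lag}. Let $\tilde f$ solve \eqref{eq_f} with $\chi=\chi_1$ and $\tilde f(0)=f(0)$. In this proof $K$ and $D$ refer to $\tilde f$.

$\diamond$ \emph{Estimate of the truncated dynamics.} Let $g=\chi_1\tilde f$. By \eqref{gradchi} and \eqref{QbyD},
\[
\ell^4I(g)\le C\theta^2K+\frac C{N^2\ell},\qquad \E_g[\cQ]\le CD^2+\frac C{N\ell}.
\]
Proposition \ref{prop_coer} and Lemma \ref{lem_ker} then give, for $k\in\{k_t,\pa_tk_t\}$,
\[
\E_{\tilde f}[\chi_1^2\cP]+\big|\E_{\tilde f}[\chi_1^2\cF[k]]\big|\le C\theta^2K+CD^2+\frac C{N\ell},
\]
with $C$ independent of $\theta$. We fix $\theta$ so that $C\theta^2\le1/2$. Then \eqref{garding} holds with $\Lambda=C$ and $\delta=(N\ell)^{-1}$. Proposition \ref{prop_stab} and \eqref{QbyD} yield, on $[0,T]$,
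\begin{equation}\label{trunc}
K+D^2+\E_{\tilde f}[\chi_1^2\cP]+\ell^5\|(1-\chi_0)\tilde f\|^2\le C\delta_* .
\end{equation}
Note that $\ell^{-5}\delta_*\le C\beta$.

$\diamond$ \emph{Comparison with the true dynamics.} Since $\chi_0\chi_1^2=\chi_0$, the function $\chi_0\tilde f$ solves \eqref{eq_f} with $\chi\equiv1$ and with the source term
\[
\hbar\Sigma,\qquad \Sigma=\hbar\sum_jA(t,y_j)\nabla_j\chi_0\cdot\nabla_j\tilde f+\frac\hbar2(\cL_t\chi_0)\tilde f .
\]
The equation is self-adjoint, so
\begin{equation}\label{duhamel}
\|(f-\chi_0\tilde f)(t)\|\le\|(1-\chi_0)f(0)\|+\int_0^t\|\Sigma\|\,ds .
\end{equation}
By \eqref{gradchi} and \eqref{trunc}, the first term of $\Sigma$ has norm at most $C\ell^{-5/2}\sqrt K\le C\sqrt\beta$.

For the second term, recall that $\nabla_j\cQ=\frac2N\nabla\phi(y_j)$ with $\phi=G\eta^2\nu$. Let $w=\nabla\cdot(A\nabla\phi)$. Differentiating once more, we find
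\[
\cL_t\cQ=2\la\mu,w\ra-\frac2{N^2}\sum_jA(t,y_j):\nabla^2(\eta^2G)(0)=2\la\nu,w\ra+O\Big(\frac1{N\ell^3}\Big).
\]
Here we could replace $\mu$ by $\nu$ because $w$ is a divergence. Since $\|\nabla\phi\|_{H^m}\le C\ell^{-m}\cQ^{1/2}$,
\[
|\la\nu,w\ra|\le C\cP^{1/2}\big(\|\nabla w\|+\ell\|\nabla^2w\|\big)\le C\ell^{-2}\cP^{1/2}\cQ^{1/2}.
\]
The chain rule, \eqref{onG} and $\hbar\simeq\ell^2$ now give
\[
\hbar|\cL_t\chi_0|\le C\hbar\chi_1\Big(\frac1{N\ell^5}+\frac{|\cL_t\cQ|}{\ell^5}\Big)\le C\chi_1\Big(\frac{\cP^{1/2}}{\ell^{5/2}}+\frac1{N\ell^6}\Big).
\]
By \eqref{trunc} and $N\ell^6\ge1$, we conclude that $\|\Sigma\|\le C\sqrt\beta$. Then \eqref{duhamel} and \eqref{trunc} give
\begin{equation}\label{close}
\sup_{0\le t\le T}\|f-\tilde f\|\le C\sqrt\beta .
\end{equation}

$\diamond$ \emph{Conclusion.} Under the change of unknown in Lemma \ref{lem_lag}, the projection onto $\vp$ in the variable $x_j$ becomes the average $\Pi_j$ in $y_j$. By \eqref{close}, Poincar\'e's inequality and \eqref{trunc},
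\[
1-\la\vp,\gamma_N\vp\ra=\frac1N\sum_j\|(1-\Pi_j)f\|^2\le2\|f-\tilde f\|^2+CI(\tilde f)\le C\beta+\frac{C\delta_*}{\hbar^2}\le C\beta .
\]
The first assertion follows from the inequality $\Tr\big|\gamma_N-|\vp\ra\la\vp|\big|\le(8(1-\la\vp,\gamma_N\vp\ra))^{1/2}$ of \cite[Lemma 2.3]{KP}. It implies $\|\rho_N-\rho^\hbar\|_{L^1}\le C\sqrt\beta$. By \eqref{wkb},
\begin{equation}\label{wkb2}
\|\rho^\hbar-\rho\|_{L^1}+d_2(\rho^\hbar,\rho)+\Big\|{-i\hbar}\frac{\nabla\vp}\vp-u\Big\|_{L^\infty}\le C\hbar,
\end{equation}
where the bound for $d_2$ comes from comparing the flows of $u^\hbar$ and $u$. Lemma \ref{lem_obs} with $\gamma=|\vp\ra\la\vp|$ gives the second assertion.
\end{proof}

\section{Proofs of Theorems \ref{thm2} and \ref{thmc}: Two-dimensional case}\label{sec_2d}

In two dimensions no truncation is needed. The reason is that Loeper's inequality survives, up to a logarithm, when only one of the two measures is bounded.

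\begin{lemma}\label{lem_log}
Let $\mu,\rho$ be probability measures on $\T^2$, with $\rho\le M$. For $0<\e\le1/2$,
\[
\|\mu-\rho\|_{*,\e}^2\le CM\log(1/\e)\,d_2^2(\mu,\rho).
\]
\end{lemma}

\begin{proof}
Let $\omega\ge0$ be a nonzero smooth radial function supported in the unit ball, so that $\hat\omega\ge1/C$ on $\{|\xi|\le1\}$. For $\lambda\le1/4$, put $\omega_\lambda=\omega(\cdot/\lambda)$. Let $\pi(dx,dy)$ be an optimal coupling of $\mu$ and $\rho$, and define
\[
E_z=\{|x-z|\le\lambda\text{ or }|y-z|\le\lambda\},\qquad c_z=\int_{E_z}|x-y|^2d\pi .
\]
Then $\int c_z\,dz\le C\lambda^2d_2^2(\mu,\rho)$. Let $r\ge2\lambda$. The set $\{|y-z|\le r\}$ has $\pi$-measure at most $CMr^2$. On the rest of $E_z$ we have $|x-y|\ge r/2$. Therefore
\[
|\omega_\lambda\star(\mu-\rho)(z)|\le C\int_{E_z}\min\Big\{1,\frac{|x-y|}\lambda\Big\}d\pi\le C\min\Big\{Mr^2,\frac r\lambda\sqrt{Mc_z}\Big\}+\frac{Cc_z}{r^2}.
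\]
The choice $r=2\max\{\lambda,(c_z/M)^{1/4}\}$ bounds the right side by $C\sqrt{Mc_z}$. We square, integrate in $z$ and apply Plancherel's theorem to get
\[
\lambda^2\sum_{|\xi|\le1/\lambda}|\widehat{\mu-\rho}(\xi)|^2\le CMd_2^2(\mu,\rho).
\]
It remains to sum over dyadic shells, using $\sum_{n\ge0}(1+\e^24^n)^{-1}\le C\log(1/\e)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Let $f$, $K$ and $D$ correspond to $\chi\equiv1$. Put $\e=(\theta\hbar^2/N)^2$, with $\theta\le1$ to be fixed, and let $L=\log(1/\e)$ and $\eta=e^{\e^2\Delta}$. For $k\in\{k_t,\pa_tk_t\}$, write $k=k^\flat+k^\sharp$ with $k^\flat=\eta k\eta$.

$\diamond$ \emph{Estimate of $k^\flat$.} We have $\|\eta\delta_y\|_{H^{-1}}^2\le CL$. Hence \eqref{K1} and Lemma \ref{lem_log} give
\[
|\cF[k^\flat]|\le|\la\eta\nu,k\eta\nu\ra|+\frac{CL}N\le CL\Big(d_2^2(\mu,1)+\frac1N\Big).
\]
The function $Y\mapsto d_2(\mu,1)$ is Lipschitz with constant $N^{-1/2}$. Also $\int d_2^2(\mu,1)\,dY\le CN^{-1}\log N$ by \cite{AST}. An optimal coupling of $|f|^2$ and $1$ thus yields
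\[
\E_f[d_2^2(\mu,1)]\le2D^2+CN^{-1}\log N .
\]

$\diamond$ \emph{Estimate of $k^\sharp$.} Since $k^\sharp=(1-\eta)k\eta+k(1-\eta)$, the bounds \eqref{K1} imply
\[
\|k^\sharp(\cdot,y)\|\le C\e\|\eta\delta_y\|_{H^{-1}}+C\|(1-\eta)\delta_y\|_{H^{-2}}\le C\sqrt\e .
\]
By the embedding $H^1(\T^2)\subset L^4(\T^2)$,
\[
|\E_f[\cF[k^\sharp]]|\le C\sqrt\e\,(1+I(f))\le C\theta K+C/N .
\]

We fix $\theta$ so that $C\theta\le1/2$. Then \eqref{garding} holds with $\Lambda=CL\le C\log(N/\hbar)$ and $\delta=N^{-1}\log N$. Proposition \ref{prop_stab} gives
\[
K+D^2\le Ce^{C\sqrt{\log(N/\hbar)}}\Big(\cE_0+\frac1N\Big),
\]
where the factor $\log N$ has been absorbed into the exponential. In the original variables,
\[
K=\frac1N\sum_j\Big\|\hbar\nabla_{x_j}\psi_N-\hbar\frac{\nabla\vp}\vp(x_j)\psi_N\Big\|^2 .
\]
Moreover $d_2(\rho_N,\rho^\hbar)\le CD$, by symmetry of $f$. The theorem follows from \eqref{wkb2}, which also holds for $d=2$, and Lemma \ref{lem_obs}.
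\end{proof}

\begin{proof}[Proof of Theorem \ref{thmc}]
Let $X_t$ be the flow of $u$. In this proof we set
\[
w_j=v_j-u(t,x_j),\quad \mu=\frac1N\sum_j\delta_{x_j},\quad \nu=\mu-\rho,\quad K=\frac1N\sum_j|w_j|^2,\quad D=d_2\big((X_t^{-1})_\#\mu,\rho_0\big).
\]
Since $X_t$ is bi-Lipschitz, $D\simeq d_2(\mu,\rho)$. The point $X_t^{-1}(x_j)$ has speed at most $C|w_j|$, so $|D'|\le C\sqrt K$.

Let $\mathcal H=K-\la\nu,G_\e\nu\ra$. From \eqref{ep} and \eqref{newton},
\[
\mathcal H'=-\frac2N\sum_jw_j\cdot(w_j\cdot\nabla)u(x_j)+\frac2N\sum_jw_j\cdot\nabla(G_\e-G)\star\rho(x_j)-\iint(u(x)-u(x'))\cdot\nabla G_\e(x-x')\,d\nu\,d\nu .
\]
We have $|\nabla(G_\e-G)\star\rho|\le C\e^2$. By \eqref{comm} and Lemma \ref{lem_log}, both $\la\nu,G_\e\nu\ra$ and the double integral are bounded in absolute value by $\Lambda D^2$, with $\Lambda=C\log(1/\e)\ge1$. Hence $\mathcal H'\le CK+\Lambda(D^2+\e^4)$. Step C in the proof of Proposition \ref{prop_stab}, with $\delta=\e^4$, completes the proof.
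\end{proof}

\appendix

\section{Regularity of the Hartree solution}\label{app}

We prove \eqref{wkb} by Grenier's method \cite{Gre}; see also \cite{AC}. For fixed $\hbar$, equation \eqref{hartree} is energy-subcritical and has a global smooth solution. Let $S^\hbar$ be the maximal smooth solution of
\[
\pa_tS^\hbar+\tfrac12|\nabla S^\hbar|^2=G\star|\vp|^2,\qquad S^\hbar(0)=S_0 .
\]
Put $v=\nabla S^\hbar$ and $a=\vp e^{-iS^\hbar/\hbar}$. Then
\[
\pa_ta+v\cdot\nabla a+\tfrac12a\,\nabla\cdot v=\tfrac{i\hbar}2\Delta a .
\]
The differences $a_1=a-\sqrt\rho$ and $v_1=v-u$ vanish at $t=0$ and satisfy
\begin{align*}
&\pa_ta_1+v\cdot\nabla a_1+v_1\cdot\nabla\sqrt\rho+\tfrac12a_1\nabla\cdot v+\tfrac12\sqrt\rho\,\nabla\cdot v_1=\tfrac{i\hbar}2\Delta a_1+\tfrac{i\hbar}2\Delta\sqrt\rho,\\
&\pa_tv_1+v\cdot\nabla v_1+v_1\cdot\nabla u=\nabla G\star\big(|a_1|^2+2\sqrt\rho\,\operatorname{Re}a_1\big).
\end{align*}
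Let $r=\|a_1\|_{H^{13}}+\|v_1\|_{H^{14}}$. The operator $i\Delta$ is skew-adjoint, and $\nabla G\star$ gains one derivative. The usual product and commutator estimates therefore give $r'\le C(r+r^2+\hbar)$. For small $\hbar$ it follows that $r\le C\hbar$ as long as $t\le T$ and $S^\hbar$ is smooth. In particular, $S^\hbar$ remains smooth on $[0,T]$, and $|a|\ge1/C$ there. Since $\rho^\hbar=|a|^2$ and $u^\hbar=v+\hbar\operatorname{Im}(\nabla a/a)$, the Sobolev embedding gives \eqref{wkb}.

\end{document}
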